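# Optimal geodesic spanners at the stretch-2 threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

For n points in a polygonal domain, on a terrain, or in a weighted planar graph, a spanner without Steiner points may need Ω(n²) edges at stretch below 2, and Ω(n log n) edges at stretch 2. We prove the matching upper bound: 6n ln n edges suffice for stretch exactly 2, even with two-hop paths. The construction extends to minor-free graphs, takes near-linear time on graph inputs, and gives tight bounds for surfaces of any genus and for vertex faults. For stretch 2+ε we improve the known Õ(n/ε⁶) bound to Õ(n/ε), and show that this is optimal up to factors polylogarithmic in 1/ε.

## 1. Introduction

Let G be a finite connected graph with positive edge lengths and shortest-path metric d. Let T be a set of n ≥ 2 vertices, called *terminals*.

- A *t-spanner* is a graph H with vertex set T, in which edge pq has length d(p,q), such that d_H(p,q) ≤ t·d(p,q) for all p,q ∈ T.
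- It is *two-hop* if paths with at most two edges achieve this bound.
- It is *f-fault-tolerant* if H−F is a t-spanner of (T∖F, d) whenever |F| ≤ f.
- A *non-Steiner tree cover* of stretch t is a set of trees on T, with the same edge lengths, such that each pair has stretch at most t in some tree.

Planar G covers polygonal domains and polyhedral terrains: overlay the geodesics between all pairs of points [5]. In the same way, a polyhedral surface gives a graph embedded in that surface.

### Previous results

The notation Õ hides factors polylogarithmic in 1/ε.

Abam, Adeli, Homapour and Asadollahpoor [1] showed that stretch below 2 can require Ω(n²) edges. Abam, de Berg and Seraji [2] obtained stretch 2+ε with O_ε(n log n) edges on terrains. A gap in their proof was repaired by de Berg, van Kreveld and Staals [4].

The best previous bounds are due to Bhore, Keszegh, Kupavskii, Le, Louvet, Pálvölgyi and Tóth [5].

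- **Stretch 2.** They prove an Ω(n log n) lower bound and match it when G is a tree. For planar G, I know of no published subquadratic upper bound.
- **Stretch 2+ε.** For trees they give non-Steiner covers with O(ε⁻² log(1/ε)) trees. For planar G they obtain Õ(n/ε⁶) edges, using the Õ(ε⁻³) Steiner trees of Chang et al. [8]. Multiplying the two cover sizes directly gives exponent 5.

Fault-tolerant spanners of near-linear size were known for planar and minor-free metrics at stretch 2+ε [11].

This leaves two questions. How many edges does the optimal stretch 2 require in planar metrics? What is the right exponent of 1/ε at stretch 2+ε? We answer both.

### New results

For κ ≥ 1, call G *κ-sparse* if every simple k-vertex minor of G has at most κk edges. Planar graphs are 3-sparse, and K_h-minor-free graphs are O(h√log h)-sparse [14].

**Theorem 1 (stretch 2).**

(a) If G is κ-sparse, T has a two-hop 2-spanner with at most 2κ n ln n edges.

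(b) If G has Euler genus at most g, T has a two-hop 2-spanner with at most 6n ln n + 5n√g edges.

(c) If G is κ-sparse and 0 ≤ f < n, T has a two-hop f-fault-tolerant 2-spanner with O(κ(f+1) n log(2n/(f+1))) edges.

**Theorem 2 (construction).** If G is κ-sparse with m edges, the edge set of a two-hop 2-spanner of expected size O(κ n log n) can be computed in expected time O(κ m log² m) on a real RAM.

**Theorem 3 (stretch 2+ε).** If G is K_h-minor-free and 0 < ε ≤ 1, then T has a non-Steiner tree cover of stretch 2+ε with O_h(ε⁻¹ log^{h+1}(2/ε)) trees. In particular, planar instances have (2+ε)-spanners with O(n ε⁻¹ log⁶(2/ε)) edges.

The tree-cover bound improves on [5] even when G is a tree.

**Theorem 4 (lower bounds).** There are n-terminal instances as follows.

(a) For 0 ≤ ε ≤ 1/4: a tree on which every (2+ε)-spanner has Ω(n·min{log n, 1/ε}) edges.

(b) For 0 < ε ≤ 1/4 and n ≥ n₀(ε): a tree on which every (2+ε)-spanner has Ω(n ε⁻¹ log(1/ε)) edges.

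(c) For f+1 ≤ n/4: a tree on which every f-fault-tolerant 2-spanner has Ω((f+1) n log(n/(f+1))) edges.

(d) For 1 ≤ g ≤ n²: a graph of Euler genus at most g on which every 2-spanner has Ω(n√g) edges.

The case ε = 0 of (a) is the lower bound of [5]. Together, the theorems give these worst-case sizes.

| Setting | Stretch | Edges |
|---|---|---|
| Planar, or a fixed excluded minor | 2 | Θ(n log n) |
| The same, with 1 ≤ f ≤ n/4−1 faults | 2 | Θ(fn log(n/f)) |
| Euler genus g ≤ n² | 2 | Θ(n log n + n√g) |
| Planar, or a fixed excluded minor | 2+ε | Θ̃(n·min{log n, 1/ε}) |

### The idea and its sources

We start from the observation behind the one-dimensional spanner of de Berg, van Kreveld and Staals [4, §2]. If x lies on a shortest route from p to q, and a site c is at least as close to x as both p and q are, then p→c→q has stretch 2. Their low-complexity spanners [4, §3.2] exploit the fact that a center need not be the site nearest to x.

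They apply this after projecting sites onto a separator, and the projection loses stretch. We apply it at the midpoint of every geodesic, with no separator. We then use the freedom in choosing c to make many pairs share edges.

For stretch 2, we take the first admissible c in a random order. The analysis uses Clarkson–Shor sampling [9] and the folklore fact that a graph Voronoi dual is a minor. Related ideas appear in Chan and Huang's hop spanners for disk graphs [7] and in Filtser and Le's left-sided orderings [13]. Zhou, Cao and Zhang [15] combine a first-point rule with Delaunay sparsity for online hitting sets.

For stretch 2+ε, we rescale lengths by the local freedom in choosing c, in analogy with the quasihyperbolic metric. Geodesics then have length O(log(1/ε)), and constant additive error is harmless.

## 2. Notation and the hub inequality

We view edges as intervals, so a *point* of G may lie inside an edge. A *ball* is a set {y : d(x,y) ≤ r}, where x is any point.

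Let φ(x) = d(x,T), and let τ(x) be a terminal nearest to x. The function φ is 1-Lipschitz.

If x lies on a shortest p–q path, the triangle inequality gives, for every c,

$$d(p,c)+d(c,q)\le d(p,q)+2\,d(x,c).\tag{1}$$

Let B(p,q) be the ball of radius d(p,q)/2 about the midpoint of a fixed shortest p–q path. It contains p and q. By (1), **every** terminal c in B(p,q) satisfies d(p,c)+d(c,q) ≤ 2d(p,q).

## 3. Stretch exactly 2

For S ⊆ T, call a pair {a,b} ⊆ S *f-shallow in S* if some ball contains a, b and at most f other members of S.

**Lemma 5.** The graph on S formed by the 0-shallow pairs is a minor of G.

*Proof.* Assign each vertex of G to its nearest member of S, breaking ties by a fixed order. Let V_a be the set assigned to a. If y ∈ V_a, then every vertex y′ on a shortest y–a path is in V_a, because a site preferred to a by y′ would also be preferred by y. So the sets V_a are nonempty, disjoint and connected.

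Suppose a ball with center x and radius r meets S in exactly {a,b}. For y on a shortest x–a path and s ∈ S∖{a,b},

$$d(y,a)\le r-d(x,y)<d(x,s)-d(x,y)\le d(y,s).$$

Hence all vertices of this path lie in V_a ∪ V_b. The same holds for a shortest x–b path. The union of the two paths contains an a–b path, so some edge joins V_a to V_b. Contracting every set V_a proves the lemma. ∎

**Lemma 6.** If G is κ-sparse, S has at most κ|S| 0-shallow pairs and at most eκ(f+1)|S| f-shallow pairs.

*Proof.* The first claim follows from Lemma 5. For f ≥ 1, keep each member of S independently with probability α = 1/(f+1). An f-shallow pair becomes a 0-shallow pair of the sample with probability at least α²(1−α)^f ≥ α²/e. The expected number of 0-shallow pairs of the sample is at most κα|S|. Comparing the two bounds gives the claim. ∎

**Construction.** Order the terminals s₁,…,s_n. For i < j, put the edge s_i s_j in H_f exactly when {s_i,s_j} is f-shallow in {s₁,…,s_i,s_j}.

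**Lemma 7.** For every order, H_f is a two-hop f-fault-tolerant 2-spanner.

*Proof.* Let |F| ≤ f and p,q ∈ T∖F. Let c be the first terminal of B(p,q) that is not in F. Every terminal of this ball that precedes c is in F, so there are at most f of them.

Either p = c, or p comes after c and the ball B(p,q) witnesses that cp is an edge of H_f. The same holds for q. By (1), the route p→c→q has length at most 2d(p,q). ∎

**Proof of Theorem 1.** Choose the order uniformly at random. Fix i < j and condition on the set S = {s₁,…,s_i,s_j}, which has i+1 elements. Then {s_i,s_j} is a uniformly random pair in S, so

$$\Pr[s_is_j\in H_f\mid S]=\frac{\#\{f\text{-shallow pairs in }S\}}{\binom{i+1}{2}}.\tag{2}$$

In each case we bound the expected size. Some order attains the bound, and Lemma 7 applies to that order.

(a) By (2) and Lemma 6,

$$\Pr[s_is_j\in H_0]\le 2\kappa/i.\tag{3}$$

Therefore

$$\mathbb E\,|E(H_0)|\le\sum_{i=1}^{n-1}(n-i)\frac{2\kappa}{i}=2\kappa n\sum_{i=2}^{n}\frac1i\le 2\kappa n\ln n.$$

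(b) Taking minors does not increase Euler genus. A simple k-vertex graph of Euler genus at most g has at most 3k+3g edges. By Lemma 5, the probability in (2) for f = 0 is thus at most 6/i + min{1, 6g/i²}. The first term contributes at most 6n ln n, as in (a). The second contributes at most

$$n\int_0^\infty\min\{1,6g/t^2\}\,dt=2n\sqrt{6g}\le 5n\sqrt g.$$

(c) Put a = 2eκ(f+1). By Lemma 6, the probability in (2) is at most min{1, a/i}. Since a ≥ f+1, the expected size is at most

$$n\int_0^n\min\{1,a/t\}\,dt\le an\Bigl(1+\ln\frac{n}{f+1}\Bigr).\qquad∎$$

## 4. A near-linear-time construction

A direct implementation could search the same nonterminal vertices many times. To prevent this, we let all vertices take part in the random order as additively weighted sites.

**Proof of Theorem 2.** At each vertex v place k_v *sites*, where k_v = deg(v) for v ∉ T and k_v = deg(v)+⌈m/n⌉ for v ∈ T. The number of sites is M ≤ 3m+n ≤ 5m.

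For a site s at v, define

$$D(x,s)=d(x,v)+\varphi(v),\qquad \tau(s)=\tau(v).$$

Then d(x,τ(s)) ≤ D(x,s). A *range* is a set {s : D(x,s) ≤ t}, where x is a point of G and t ≥ 0. It contains all or none of the sites at any one vertex.

Order the sites s₁,…,s_M uniformly at random. Let Z_i be the set of vertices v such that s_i is the first site of some range containing the sites at v. For every i and every p ∈ Z_i ∩ T, output the edge from p to τ(s_i), ignoring loops and duplicates.

*Stretch.* Let x be the center of B(p,q), and let t = d(p,q)/2. This range contains the sites at p and at q. If s_i is its first site, then p,q ∈ Z_i and d(x,τ(s_i)) ≤ t. Now apply (1).

*Size.* Represent each site at v by a new leaf, attached to v by an edge of length 1+φ(v). Every minor of the enlarged graph is a minor of G with pendant or isolated vertices added. So the enlarged graph is κ-sparse.

Every range is the set of new leaves inside some ball of the enlarged graph. By (3), for j > i, the probability that s_i is first in some range containing s_j is at most 2κ/i. Counting s_i itself as well,

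$$\mathbb E\sum_{v\in Z_i}k_v\le 1+2\kappa M/i\le 15\kappa m/i.\tag{4}$$

Terminals have k_v ≥ m/n, so E|Z_i ∩ T| ≤ 15κn/i. The indices i ≤ n² therefore contribute O(κ n log n) edges in expectation.

A terminal p can be in Z_i only if none of its sites precedes s_i. This has probability at most (1−1/(5n))^{i−1}. The indices i > n² therefore contribute at most 5n²e^{−n/5} = O(1) edges in expectation.

*Time.* Compute φ and τ on the vertices by one multi-source Dijkstra search. We have Z₁ = V(G). For i ≥ 2 let

$$\psi_i(x)=\min_{j<i}D(x,s_j),\qquad U_i=\{x: D(x,s_i)<\psi_i(x)\}.$$

By the definition of Z_i,

$$v\in Z_i\iff b(v):=\sup_{x\in U_i}\bigl(\psi_i(x)-d(x,v)\bigr)>\varphi(v).$$

We store ψ_i at the vertices, computing ψ₂ by one search. The values at the endpoints of an edge determine ψ_i on that edge. Round i has three steps.

1. The function ψ_i is 1-Lipschitz, so U_i is closed under moving along shortest paths toward the vertex of s_i. A Dijkstra search from that vertex, pruned outside U_i, finds the vertices in U_i, as in Cohen's least-element lists [10]. Every point of U_i lies on an edge incident to one of these vertices.

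2. On each such edge, ψ_i and the restriction of D(·,s_i) to U_i have O(1) linear pieces, all now known. For each endpoint y, compute in constant time the supremum of ψ_i(x)−|xy| over the points x of U_i on the edge. Here |xy| is length along the edge. Let b₀(y) be the largest value obtained for y. Then b(v) = max_y (b₀(y)−d(y,v)).

3. Propagate the labels b₀ by Dijkstra's algorithm, largest first, subtracting edge lengths. Discard any label at u that is at most φ(u). If v ∈ Z_i, each u on an optimal y–v path receives the label b(v)+d(u,v) > φ(v)+d(u,v) ≥ φ(u). So the search finds exactly Z_i.

Finally, update ψ at the vertices of U_i.

Each edge incident to a vertex of U_i or Z_i costs O(log m) time in round i. A vertex lies in U_i only if s_i is its unique closest site among the first i, which has probability at most 1/i. Together with (4) and k_v ≥ deg(v), this bounds the expected cost of round i by O((κm/i) log m). Summing over i proves the theorem. ∎

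## 5. Stretch 2+ε

We use the following published result.

**Theorem (Bourneuf and Pilipczuk [6]).** Given an edge-weighted K_h-minor-free graph and a > 0, there is a partition of the vertices into parts of diameter at most a, and a total order ≼ on the parts, with the following property. For every Λ > a and every part C′, only O_h((Λ/a)^h) parts C are *weakly Λ-reachable* from C′.

Here C is weakly Λ-reachable from C′ if some path of length at most Λ joins a vertex of C′ to a vertex of C and uses only vertices in parts ≽ C.

Applying this theorem to d would require Λ/a of order 1/ε. After rescaling, we will need only order log(1/ε).

### 5.1 One radius

A *star* is a pair (c,Y) with c ∈ T and ∅ ≠ Y ⊆ T.

**Lemma 8.** Let G be K_h-minor-free, let r > 0, and let 0 < δ ≤ 1/10. There are W = O_h(log^h(1/δ)) families of stars such that:

(A) d(p,c) ≤ 4r for every star (c,Y) and every p ∈ Y.

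(B) For all distinct terminals p,q with d(p,q) ≤ 2r, some star (c,Y) has p,q ∈ Y and d(p,c)+d(c,q) ≤ (4+2δ)r.

(C) Distinct stars (c,Y) and (c′,Y′) of one family satisfy d(Y∪{c}, Y′) > δr/2.

*Proof.* **Rescaling.** Put

$$\rho=(1+\delta)r,\qquad \sigma(x)=\max\{\rho-\varphi(x),\ \delta r\},\qquad \lambda=\ln(1+1/\delta).$$

The function σ is positive and 1-Lipschitz. Define the *cost* of a curve as the integral of 1/σ with respect to arclength. Let d* be the shortest-path metric of G when each edge is weighted by its cost. We need two facts.

*Fact 1. A path of length at most 2r between two terminals costs at most 2λ. A path of length at most δr starting at a terminal costs at most 1/10.*

At arclength u from a terminal we have φ ≤ u, so σ ≥ ρ−u. A curve of length t ≤ r starting at a terminal therefore costs at most ln(ρ/(ρ−t)). For t = r this equals λ, and we apply it to both halves of the first path. For t = δr it equals ln(1+δ) ≤ 1/10.

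*Fact 2. If x and z are vertices with φ(x) ≤ r, and some x–z path costs at most 2/5, then d(x,τ(z)) ≤ ρ.*

Let t be the ordinary length of that path. At arclength u along it we have σ ≤ σ(x)+u. Hence

$$\ln\bigl(1+t/\sigma(x)\bigr)\le 2/5<\ln(3/2),$$

and so d(x,z) ≤ σ(x)/2. Since φ(x) ≤ r, we have σ(x) = ρ−φ(x). Thus

$$d(x,\tau(z))\le d(x,z)+\varphi(z)\le 2d(x,z)+\varphi(x)\le\rho.$$

**The stars.** Apply the Bourneuf–Pilipczuk theorem to the cost-weighted graph with a = 1/4. In each part C choose a vertex z_C, and put c_C = τ(z_C).

For each pair of distinct terminals with d(p,q) ≤ 2r, fix a d-shortest path π(p,q). Let A(p,q) consist of its vertices, together with all vertices within d-distance δr of p or q. Assign the pair to the earliest part that meets A(p,q).

Let Y_C be the set of endpoints of pairs assigned to C. Our stars are the pairs (c_C,Y_C) with Y_C nonempty.

Suppose {p,q} is assigned to C. By Fact 1, every vertex of A(p,q) is within d*-distance 1/10 of a vertex of π(p,q). So some vertex x of π(p,q) has d*(x,z_C) ≤ 1/10+1/4 < 2/5. Also φ(x) ≤ r. Fact 2 gives d(x,c_C) ≤ ρ. Property (B) now follows from (1), and (A) follows from d(p,c_C) ≤ 2r+ρ.

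**The families.** Let p ∈ Y_C, witnessed by the pair {p,q}. Every vertex of A(p,q) lies in a part ≽ C. By Fact 1, there is a walk inside A(p,q) from p to C of cost at most 2λ+1/10.

Suppose also that p′ ∈ Y_{C′}, where C ≺ C′ and d(p,p′) ≤ δr. Concatenate three walks:

- the corresponding walk from C′ to p′, which uses only parts ≽ C′;
- a d-shortest p′–p path, which lies in A(p,q);
- the walk from p to C.

The result costs at most Λ = 4λ+1 and uses only parts ≽ C. So C is weakly Λ-reachable from C′.

We can therefore color the stars greedily, in the order ≼, with O_h(λ^h) colors so that sets Y_C of equal color are more than δr apart.

Within a color class, draw an arc from C to C′ ≠ C if d(c_C,Y_{C′}) ≤ δr/2. By the triangle inequality, every out-degree is at most 1. So each component of the underlying graph has at most one cycle, and the graph is 3-colorable. Splitting every color class accordingly gives (C). ∎

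### 5.2 Combining the radii

We merge well-separated scales bottom-up, a standard device for tree covers (see [3]).

**Proof of Theorem 3.** Put δ = ε/10. Let 2r₀ be the minimum distance between terminals. Let r_j = (1+δ)^j r₀, stopping once 2r_j is at least the diameter of T. Apply Lemma 8 at each r_j, and number its families 1,…,W, allowing empty families. Put

$$k=\lceil\log_{1+\delta}(18/\delta)\rceil=O(\delta^{-1}\log(1/\delta)).$$

For each residue a modulo k and each b ∈ {1,…,W}, we build a forest F on T. Start with no edges, and process the radii r = r_j with j ≡ a (mod k) in increasing order.

*Invariant: before r is processed, F is a forest whose components have d_F-diameter at most η = δr/2.*

To process r, consider each star (c,Y) of family b at that radius. For each current component K that meets Y and does not contain c, add one edge from a point of K∩Y to c. All these edges are added simultaneously.

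Since d ≤ d_F, the invariant and (C) imply that a component meeting Y contains neither the center nor a member of any other star of the family. So each old component sends at most one new edge, and a component that receives an edge sends none.

Hence F remains a forest. By (A), its components now have diameter at most 3η+8r ≤ 9r ≤ δr_{j+k}/2. This restores the invariant.

After this step, every p ∈ Y satisfies

$$d_F(p,c)\le d(p,c)+2\eta.\tag{5}$$

This is clear if c was in the old component of p. Otherwise the new edge leaves that component at some p′ with d(p,p′) ≤ d_F(p,p′) ≤ η, and (5) follows from the triangle inequality.

At the end, extend each forest arbitrarily to a tree on T. This gives kW = O_h(ε⁻¹ log^{h+1}(2/ε)) trees.

Given distinct terminals p and q, take the least j with 2r_j ≥ d(p,q). Then 2r_j ≤ (1+δ)d(p,q). By (B) and (5), in one of the trees the distance between p and q is at most

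$$(4+2\delta)r_j+2\delta r_j\le 2(1+\delta)^2\,d(p,q)\le(2+\varepsilon)\,d(p,q).$$

The union of the trees is the claimed spanner. For planar graphs take h = 5. ∎

## 6. Lower bounds

Given a stretch t, call a path through terminals from p to q *admissible* if its length is at most t·d(p,q).

**Lemma 9.** Let A,B ⊆ T be disjoint sets of size s. Suppose every admissible path from a point of A to a point of B has at most two edges and stays in A∪B. Then every f-fault-tolerant t-spanner has at least s·min{s,f+1}/4 edges between A and B.

*Proof.* Put k = min{s,f+1}, and suppose there are fewer than sk/4 such edges. Some p ∈ A has fewer than k/4 neighbors in B. Fewer than s/2 points of B have at least k/2 neighbors in A. So some q ∈ B is not adjacent to p and has fewer than k/2 neighbors in A.

Delete the neighbors of p in B and the neighbors of q in A. This deletes at most f vertices, spares p and q, and destroys every admissible p–q path, a contradiction. ∎

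**Proof of Theorem 4.** Parts (a)–(c) use ultrametrics, which are also a source of lightness lower bounds near stretch 2 [12]. Every finite ultrametric is the leaf metric of a weighted tree.

An ultrametric on n′ ≤ n points can be padded to n points. Take ⌊n/n′⌋ copies and some single points, all very far apart. The copies contain at least n/2 points, and no admissible path between two points of a copy leaves that copy.

*Parts (a) and (c).* Take the 2^L leaves of a complete binary tree. Put d(p,q) = 3L+j when the lowest common ancestor of p and q has height j ∈ {1,…,L}. Let t = 2+ε, where ε ≤ 1/(4L).

Let A and B be the leaf sets below the two children of a node of height j. An admissible A–B path has length at most 6L+2j+1 ≤ 8L+1. A path with three or more edges has length at least 9L+3. A path leaving A∪B has length at least 6L+2j+2. So Lemma 9 applies with s = 2^{j−1}.

Different nodes account for disjoint sets of edges. The total is therefore at least

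$$2^{L-3}\sum_{j=1}^{L}\min\{2^{j-1},f+1\}.$$

For (a), take f = 0 and L = ⌊min{log₂ n, 1/(4ε)}⌋, and pad.

For (c), take ε = 0 and L = ⌊log₂ n⌋, and pad. At least max{1, log₂(n/(f+1))−2} terms of the sum equal f+1.

*Part (b).* Put d_j = (1+ε)^{j−1}, and let L be the largest index with εd_L < 1. Then L = Θ(ε⁻¹ log(1/ε)).

Let X₀ be a single point. Given X_{j−1} of size s, let X_j consist of 4s copies of it, called *blocks*, at mutual distance d_j. Thus |X_j| = 4s².

Consider a (2+ε)-spanner of X_L and a copy of X_j inside X_L. Call an edge between two of its blocks *long*. An admissible path between two of its blocks cannot leave X_j, since that costs at least 2d_{j+1} > (2+ε)d_j. So the path has one or two long edges. If it has two, it has no other edge, because εd_j < 1 = d₁.

Suppose at least 2s blocks have all their points incident to long edges. Then there are at least s² long edges.

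Otherwise, at least 2s blocks contain a point incident to no long edge. An admissible path between two such points in different blocks has exactly one long edge. So every two of these blocks are joined directly, giving at least s(2s−1) ≥ s² long edges.

In both cases there are at least |X_j|/4 long edges. Summing over all copies and levels gives L|X_L|/4 edges. Pad to any n ≥ |X_L|.

*Part (d).* Let a = ⌊min{√g, n/2}⌋ and s = ⌊n/(2a)⌋. Take K_{a,a} with unit edge lengths. By Euler's formula, its Euler genus is at most a² ≤ g. Attach s terminals to each vertex by pendant edges of length 2. Attach any remaining terminals by very long pendant edges.

Let A and B be the groups of s terminals at two adjacent vertices. Their points are at distance 5, so admissible paths have length at most 10. A path with three or more edges has length at least 12. A two-edge path through a terminal outside A∪B has length at least 11.

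Lemma 9 gives s/4 spanner edges for each of the a² edges of K_{a,a}. The total is Ω(n√g). ∎

## 7. What remains open

For planar metrics and large n, the optimal size at stretch 2+ε lies between Ω(n ε⁻¹ log(1/ε)) and O(n ε⁻¹ log⁶(1/ε)). We have not determined the power of the logarithm. We also leave open whether O(log n) non-Steiner trees can achieve stretch exactly 2 in planar metrics.

## References

1. M. A. Abam, M. Adeli, H. Homapour, P. Z. Asadollahpoor. Geometric spanners for points inside a polygonal domain. SoCG 2015.
2. M. A. Abam, M. de Berg, M. J. Rezaei Seraji. Geodesic spanners for points on a polyhedral terrain. *SIAM J. Comput.* 48(6), 2019.
3. Y. Bartal, N. Fandina, O. Neiman. Covering metric spaces by few trees. arXiv:1905.07559.
4. S. de Berg, M. van Kreveld, F. Staals. The complexity of geodesic spanners. SoCG 2023; arXiv:2303.02997.
5. S. Bhore, B. Keszegh, A. Kupavskii, H. Le, A. Louvet, D. Pálvölgyi, C. D. Tóth. Spanners in planar domains via Steiner spanners and non-Steiner tree covers. SODA 2025; arXiv:2404.05045.
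6. R. Bourneuf, M. Pilipczuk. Bounding ε-scatter dimension via metric sparsity. SODA 2025; arXiv:2410.10191.
7. T. M. Chan, Z. Huang. Constant-hop spanners for more geometric intersection graphs, with even smaller size. SoCG 2023.
8. H.-C. Chang, J. Conroy, H. Le, L. Milenković, S. Solomon, C. Than. Covering planar metrics (and beyond): O(1) trees suffice. FOCS 2023.
9. K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.
10. E. Cohen. Size-estimation framework with applications to transitive closure and reachability. *J. Comput. Syst. Sci.* 55, 1997.
11. A. Filtser. Labeled nearest neighbor search and metric spanners via locality sensitive orderings. SoCG 2023.
12. A. Filtser, Y. Gitlitz, O. Neiman. Light, reliable spanners. SoCG 2024.
13. A. Filtser, H. Le. Locality-sensitive orderings and applications to reliable spanners. STOC 2022.
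14. A. V. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. *Combinatorica* 4, 1984. Independently: A. Thomason. An extremal function for contractions of graphs. *Math. Proc. Cambridge Philos. Soc.* 95, 1984.
15. M. Zhou, Y. Cao, Z. Zhang. Optimal online hitting set for disks via Delaunay graphs. arXiv:2611.31034.
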